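\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\vol}{\mathrm{vol}_Y}
\newcommand{\nn}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title{Fivebrane instantons and black hole entropy from quaternionic-K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

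\begin{abstract}
We consider arbitrary four-dimensional quaternionic-K\"ahler (QK) metrics that agree to all orders at weak coupling with the 1-loop corrected universal hypermultiplet metric. No continuous isometry and no twistor ansatz is assumed. We show that such a metric determines a BPS index $\Omega(\gamma)$ for every primitive charge $\gamma$, and that this recovers the indices of the mutually local instanton corrected c-map. Our main result is that the QK equation forces
\[
\Omega(\gamma)=S^{2-8\pi c}e^{S}\big(C+O(S^{-1/2})\big),\qquad S=\pi|Z_\gamma|^2\to\infty .
\]
Here $c$ is the 1-loop parameter, $Z_\gamma$ is the central charge, and $C$ is an explicit positive multiple of the squared norm of the leading NS5-instanton amplitude. The exponent $S$ is the Bekenstein--Hawking entropy, and for the string theory value of $c$ the power of $S$ is exactly Sen's logarithmic correction. Finally, we construct exact QK metrics with $C>0$. Their BPS indices are mutually non-local, and their D-instanton series diverges at every value of the coupling.
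\end{abstract}

\tableofcontents

\section{Introduction}

The c-map of a point is the complex hyperbolic plane, known in this context as the universal hypermultiplet. It is the tree-level approximation to the hypermultiplet moduli space of type IIA string theory on a rigid Calabi-Yau threefold $X$. The exact metric on this moduli space should be quaternionic-K\"ahler (QK), which in dimension four means Einstein with $W^+=0$. It differs from the tree-level metric by three kinds of terms in the string coupling $g_s$:
\begin{itemize}
\item A 1-loop correction, with parameter $c=-\chi(X)/192\pi$ \cite{AMTV}.
\item D-instantons, of size $e^{-\mathrm{const}/g_s}$. They are weighted by BPS indices $\Omega(\gamma)$ and described by twistor methods \cite{APSV}. For mutually local charges, Cort\'es and Tulli gave a mathematical construction of the corrected metrics \cite{CT1} and studied their isometries \cite{CT2}.
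\item NS5-instantons, of size $e^{-\mathrm{const}/g_s^2}$. These have been studied as linear perturbations \cite{ASV,APP,AB}. As explained in \cite{AB}, the available twistor construction is reliable only at the one-instanton level.
\end{itemize}

There is a basic obstacle to including all corrections. The construction of \cite{CT1} requires the convergence of $\sum_\gamma|\Omega(\gamma)|e^{-R|Z_\gamma|}$ (compare \cite{Br}), and the indices of a compact Calabi-Yau threefold are expected to violate this condition. They should count the BPS black holes of type IIB theory on $X$, for which Sen's one-loop supergravity computation \cite[Equation 1.1]{Sen} predicts
\begin{equation}\label{sen}
\log\Omega(\gamma)=S+\frac{23+n_H-n_V}{12}\log S+O(1).
\end{equation}
Here $S$ is the Bekenstein--Hawking entropy, which is quadratic in $\gamma$. For rigid $X$ one has $S=\pi|Z_\gamma|^2$, $n_V=0$ and $n_H=1+\chi(X)/2$, so the coefficient of $\log S$ is $2+\chi(X)/24$.

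The closest work to ours is that of Pioline and Vandoren \cite{PV}. Assuming $\Omega(\gamma)\approx e^S$, they argued by a formal resummation that the D-instanton series is ambiguous at order $e^{-\mathrm{const}/g_s^2}$. They proposed that fivebrane--antifivebrane pairs account for the ambiguity. A related expectation is the conjecture of \cite{OSV}, which expresses black hole indices through the squared modulus of a wave function. A derivation of it from the gravitational path integral was recently given in \cite{BBIM}.

We prove a precise form of the proposal of \cite{PV} in dimension four. We make no assumption on the growth of $\Omega(\gamma)$. Both terms in \eqref{sen} turn out to be consequences of the QK equation.

\subsection{Summary of main results}

Let $g_c$ be the 1-loop corrected metric on $(\rho_0,\infty)\times Y$, where $\rho\sim g_s^{-2}$ and $Y$ is the Heisenberg nilmanifold of the axions $(\zeta,\widetilde\zeta,\sigma)$; see \eqref{gc}. We call a QK metric $g$ a \emph{non-perturbative deformation} of $g_c$ if $g-g_c$ and all its derivatives decay faster than every power of $\rho$. We attach two sets of data to such a metric:
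\begin{itemize}
\item A \emph{BPS index} $\Omega(\gamma)\in\mathbb C$ for each primitive $\gamma\in\mathbb Z^2$. It is a flux at infinity of the connection on $\Lambda^+$ (Definition \ref{defomega}). For the metrics of \cite{CT1,CT2} it equals the index used to construct them (Proposition \ref{compare}).
\item \emph{Fivebrane amplitudes} $\psi_0,\psi_1,\dots$, which are functions on $Y$ proportional to $e^{-\I\pi\sigma}$. The amplitude $\psi_m$ is the coefficient of $r^{-4\pi c-m}e^{-4\pi r}$, with $r=\rho+c$, in the $m$-th Landau level of a normal form of the connection (Proposition \ref{normal}). The leading one, $\psi_0$, is a multiple of a theta function.
\end{itemize}

\noindent\textbf{Theorem \ref{main}} (case $m=0$)\textbf{:} For every non-perturbative deformation of $g_c$, as $S=\pi|Z_\gamma|^2\to\infty$ through primitive charges,
\begin{equation}\label{headline}
\Omega(\gamma)=256\pi^4\Big(\frac{S}{4\pi}\Big)^{2-8\pi c}e^{S}\Big(\|\psi_0\|^2+O(S^{-1/2})\Big).
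\end{equation}

\noindent\textbf{Theorem \ref{example}:} For every $c\in\mathbb R$ there are non-perturbative deformations of $g_c$ with $\psi_0\neq0$.

\medskip
For $c=-\chi(X)/192\pi$ we have $2-8\pi c=2+\chi(X)/24$. Hence the right-hand side of \eqref{sen} bounds $\log|\Omega(\gamma)|$ from above for every non-perturbative deformation, and \eqref{sen} holds if and only if $\psi_0\neq0$. The leading term of $\Omega(\gamma)$ is then positive, and it determines the size of the fivebrane correction.

\begin{remark}\leavevmode
\begin{itemize}
\item The exponent arises as follows. An instanton and an anti-instanton together source the Fourier mode $\gamma$ with strength $e^{-8\pi r}e^{-S}$, where $e^{-S}$ is a Fourier coefficient of $|\psi_0|^2$. The flux integrates this source against a function that grows like $e^{8\pi|Z_\gamma|\sqrt r}$. The product is largest at $r=S/4\pi$, where it equals $e^S$. At that point about $\sqrt S$ orders of the D-instanton expansion are larger than one fivebrane instanton. The main work is to control all of these orders at once.
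\item Our results concern the weak coupling end in dimension four. We do not show that $\Omega(\gamma)$ is an integer or a Donaldson-Thomas invariant, and we do not single out the deformation chosen by string theory. We also do not settle the existence of complete QK manifolds of finite volume that are not locally symmetric, which motivates part of \cite{CT2}. Theorem \ref{main} applies to any end of such a manifold that is a non-perturbative deformation of $g_c$.
\end{itemize}
\end{remark}

\subsection{Organization of topics}
\begin{itemize}
\item In Section \ref{sec2} we define the BPS indices of a deformation and compare them with those of \cite{CT1,CT2}.
\item In Section \ref{sec3} we prove a decay estimate that is uniform over all Fourier modes.
\item In Section \ref{sec4} we define the fivebrane amplitudes and prove the main theorem.
\item In Section \ref{sec5} we construct examples with $\psi_0\ne0$.
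\item Appendix \ref{app} contains the facts on Laguerre and Bessel functions that we use.
\end{itemize}

\section{Non-perturbative deformations and their BPS indices}\label{sec2}

In this section we write the QK condition as an equation for a connection. We then find a conserved flux of the linearized equation for each charge, and use it to define $\Omega(\gamma)$.

\subsection{Setting}

Fix $c\in\mathbb R$ and $\tau\in\mathbb C$ with $K:=-2\,\mathrm{Im}\,\tau>0$. Let $\mathrm{Heis}_3$ be $\mathbb R^3$ with the product
\[
(\zeta',\widetilde\zeta',\sigma')\cdot(\zeta,\widetilde\zeta,\sigma)=(\zeta+\zeta',\ \widetilde\zeta+\widetilde\zeta',\ \sigma+\sigma'+\zeta'\widetilde\zeta-\widetilde\zeta'\zeta).
\]
Let $Y=\Lambda\backslash\mathrm{Heis}_3$, where $\Lambda=\{(p,q,n)\in\mathbb Z^3\mid n\equiv pq \bmod 2\}$. We put
\[
z=\frac{\widetilde\zeta-\tau\zeta}{\sqrt K},\qquad \vartheta=\frac14(\D\sigma+\widetilde\zeta\D\zeta-\zeta\D\widetilde\zeta),\qquad r=\rho+c,\qquad V=\frac{\rho+2c}{\rho+c},\qquad s=\sqrt{8\pi r}.
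\]
Then $\D\vartheta=\frac\I2\D z\wedge\D\bar z$, and $\vol:=\vartheta\wedge\D\vartheta$ has total mass $1/4$. The 1-loop corrected c-map metric of the prepotential $\tau(Z^0)^2/2$, in the conventions of \cite[Section 2.1]{CT2}, is
\begin{equation}\label{gc}
g_c=\frac1{4\rho^2}\Big(V\D\rho^2+V^{-1}\vartheta^2+Vr|\D z|^2\Big).
\end{equation}
We use the orientation $\D\rho\wedge\vol$. For a charge $\gamma=(p,q)\in\mathbb Z^2$ we set
\[
Z_\gamma=\frac{q-p\tau}{\sqrt K},\qquad |\gamma|=\sqrt{2\pi}\,|Z_\gamma|,\qquad S=\pi|Z_\gamma|^2=\frac{|\gamma|^2}2,\qquad e_\gamma=e^{2\pi\I(q\zeta-p\widetilde\zeta)}=e^{2\pi(\bar Z_\gamma z-Z_\gamma\bar z)}.
\]
The norm $\|\cdot\|$ of $L^2(Y)$ is taken with respect to the invariant probability measure, and $u_\gamma$ is the coefficient of $e_\gamma$ in $u$. Tensors are identified with their components in the invariant orthonormal frame displayed in \eqref{gc}. The letters $C$ and $\epsilon$ denote large and small positive constants, which may change from line to line. We write $u=O(s^{-\infty})$ if $u$ and all its derivatives decay faster than every power of $s$.

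\begin{definition}
A \emph{non-perturbative deformation} of $g_c$ is an Einstein metric $g$ with $W^+=0$ on some $(\rho_0,\infty)\times Y$ such that $g-g_c=O(s^{-\infty})$.
\end{definition}

We will increase $\rho_0$ whenever convenient.

In an oriented orthonormal frame of $\Lambda^+$, the Levi-Civita connection is a polynomial $A=A_0+tA_1+t^2A_2$ in the twistor coordinate $t$. Its coefficients are 1-forms with $A_2=\bar A_0$ and $\bar A_1=-A_1$. The contact distribution is the kernel of $\D t+A$, and the curvature is $F=\D A-A\wedge\partial_tA$. We use the following standard fact \cite{CJD,Fi}. The connection of a QK metric satisfies
\begin{equation}\label{QK}
\cE(A):=F\wedge F=0\quad\text{for all }t .
\end{equation}
Conversely, suppose that \eqref{QK} holds and that the wedge product is definite on the span of the three curvature forms. Then $A$ is the connection on $\Lambda^+$ of a QK metric. Once the absolute value of its scalar curvature is fixed, this metric is an algebraic function of $F$.

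For $g_c$, with $\eta=V\D\rho+\I\vartheta$ and $\lambda=\sqrt r/2\rho$, we have
\begin{equation}\label{AF}
\begin{gathered}
A_c=\lambda\,\D z-\frac{\I t}{2\rho}\vartheta+t^2\lambda\,\D\bar z,\qquad F_c=-\frac{\varpi_1\wedge\varpi_2}{4\rho^2},\\
\varpi_1=\eta-tV\sqrt r\,\D\bar z,\qquad \varpi_2=\sqrt r\,\D z+tV^{-1}\bar\eta .
\end{gathered}
\end{equation}
On $t$-dependent forms of weight $j$, that is, forms with values in $\mathcal O(2j)$, this connection acts by
\[
\nabla u=\D u-A_c\wedge\partial_tu+j\,\partial_tA_c\wedge u .
\]
The forms $F_c$ and $a=A-A_c$ have weight $1$, and \eqref{QK} becomes
\begin{equation}\label{nonlin}
2F_c\wedge\nabla a+\cN(a)=0,\qquad \cN(a):=(\nabla a-a\wedge\partial_ta)^2-2F_c\wedge a\wedge\partial_ta .
\end{equation}

For a vector field $\xi$, write $\xi_Y$ for its $Y$-component, viewed as a function with values in the Lie algebra of $\mathrm{Heis}_3$. Let $\Exp(\xi)$ be the map $(\rho,x)\mapsto(\rho+\D\rho(\xi),\,x\cdot\exp\xi_Y)$.

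\begin{definition}
A \emph{presentation} of $g$ is the connection $A_c+a$ of a metric $\Exp(\xi)^*g$ in some frame, where $\xi$ and $a$ are $O(s^{-\infty})$.
\end{definition}

\subsection{The flux associated to a charge}

The functions $U=z+2\sqrt r\,t$ and $\widetilde U=\bar z-2\sqrt r/t$ are linear combinations of the usual Darboux coordinates \cite{NPV}, \cite[Section 2.2]{CT2}. We define
\[
\mu_\gamma=\frac{\rho^3}{t^3}\,e^{2\pi(Z_\gamma\widetilde U-\bar Z_\gamma U)}=\frac{\rho^3}{t^3}\,\bar e_\gamma\, e^{-4\pi\sqrt r(Z_\gamma/t+\bar Z_\gamma t)} .
\]
On $|t|=1$ the last factor is $e^{-2|\gamma|s\cos\theta}$, where $\theta=\arg(\bar Z_\gamma t)$. Its mean is the Bessel function $I_0(2|\gamma|s)$. The \emph{flux} of $a$ is
\begin{equation}
\Phi_\gamma(a;\rho)=512\pi^3\oint_{|t|=1}\frac{\D t}{2\pi\I}\int_{\{\rho\}\times Y}\mu_\gamma F_c\wedge a .
\end{equation}
The next lemma is an instance of the Penrose transform.

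\begin{lemma}\label{fluxlemma}
For any form $u$ of weight $1$ we have $\D\oint\mu_\gamma F_c\wedge u\,\D t=\oint\mu_\gamma F_c\wedge\nabla u\,\D t$.
\end{lemma}

\begin{proof}
Give $t/\rho$ weight $1$ and $U,\widetilde U$ weight $0$. From \eqref{AF} one finds
\[
\nabla\frac t\rho=-\frac{tV^{-1}\varpi_1+\varpi_2}{2\rho^2},\qquad
\nabla U=\frac{rtV^{-1}\varpi_1-c\,\varpi_2}{\rho\sqrt r},\qquad
\nabla\widetilde U=\frac{ctV^{-1}\varpi_1-r\varpi_2}{\rho\sqrt r\,t^2}.
\]
So $\mu_\gamma$ has weight $-3$ and $\nabla\mu_\gamma\wedge F_c=0$. Since $\nabla F_c=0$, we get $\nabla(\mu_\gamma F_c\wedge u)=\mu_\gamma F_c\wedge\nabla u$. In weight $-1$ we have $\nabla=\D-\partial_t(A_c\wedge\cdot\,)$, and the second term has zero contour integral.
\end{proof}

If $a$ solves \eqref{nonlin}, Stokes' theorem now gives
\begin{equation}\label{stokes}
\Phi_\gamma(a;\rho_2)-\Phi_\gamma(a;\rho_1)=-256\pi^3\oint\frac{\D t}{2\pi\I}\int_{[\rho_1,\rho_2]\times Y}\mu_\gamma\,\cN(a).
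\end{equation}
The volume form of $g_c$ is comparable to $\rho^{-3}\D\rho\wedge\vol$. Hence a summand $u$ of $\cN(a)$ contributes to \eqref{stokes} at most
\begin{equation}\label{contribution}
C\int I_0(2|\gamma|s)\,|u_\gamma|\,\D r .
\end{equation}

\subsection{BPS indices}

Let $\cA$ be the space of smooth functions $u$ on $(\rho_0,\infty)\times Y$ such that $u$ and all its derivatives satisfy the following:
\begin{itemize}
\item They are $O(e^{-\epsilon s})$ for some $\epsilon>0$.
\item For all $\alpha,\epsilon>0$, their components orthogonal to the $e_\gamma$ with $|\gamma|<\alpha$ are $O(e^{-(2\alpha-\epsilon)s})$.
\end{itemize}
By the triangle inequality $\cA$ is an algebra. It is stable under multiplication by functions of $s$ whose derivatives have polynomial growth, and under $\int_s^\infty$. By Taylor's theorem it is also stable under composition with smooth functions vanishing at $0$. If $\gamma$ is primitive and $\gamma=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2\neq0$, then $|\gamma_1|+|\gamma_2|>|\gamma|$. Therefore
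\begin{equation}\label{primitive}
(u_1u_2)_\gamma=O(e^{-(2|\gamma|+\epsilon)s})\qquad\text{for }u_1,u_2\in\cA\text{ and }\gamma\text{ primitive},
\end{equation}
where $\epsilon>0$ may depend on $\gamma$. We call a presentation \emph{admissible} if the components of $a$ lie in $\cA$. Theorem \ref{decay} will show that every $g$ has one.

\begin{proposition}\label{welldef}
For an admissible presentation and primitive $\gamma$, the limit of $\Phi_\gamma(a;\rho)$ as $\rho\to\infty$ exists. It does not depend on the admissible presentation of $g$.
\end{proposition}

\begin{proof}
The limit exists by \eqref{stokes}, \eqref{contribution} and \eqref{primitive}.

Let $a,\tilde a$ be two admissible presentations, with metrics $g_c+h$ and $g_c+\tilde h$. Since the metric is an algebraic function of the curvature, $h,\tilde h\in\cA$. The two metrics are related by an isometry $\Exp(\xi)$ with $\xi=O(s^{-\infty})$. The second derivatives of an isometry are determined by its 1-jet and the Christoffel symbols. Along each $\rho$-line, the 1-jet $J$ of $\xi$ therefore solves an equation
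\[
\partial_\rho J=B(\rho)J+\mathcal R,\qquad |B|\le C/\rho .
\]
Every term in the Taylor expansion of $\mathcal R$ either contains a jet of $h$ or $\tilde h$, or is at least quadratic in $J$. Gronwall's inequality, applied from infinity, gives $J=O(e^{-\epsilon s})$. By interpolation the same holds for its derivatives. If $J\in\cA+O(e^{-n\epsilon s})$ and $\epsilon$ is small, then $\mathcal R$, and hence $J$, lies in $\cA+O(e^{-(n+1)\epsilon s})$. It follows that $\xi\in\cA$.

The change of frame is determined algebraically by the two curvatures, so it is the exponential of some $\phi$ with components in $\cA$. Thus $\tilde a-a=\nabla\phi+\iota_\xi F_c$ modulo terms that satisfy \eqref{primitive}. The first term has zero flux by Lemma \ref{fluxlemma}. The second has zero flux because $2F_c\wedge\iota_\xi F_c=\iota_\xi(F_c\wedge F_c)=0$.
\end{proof}

\begin{definition}\label{defomega}
The \emph{BPS index} of $g$ at a primitive charge $\gamma=(p,q)$ is
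\[
\Omega(\gamma)=(-1)^{pq}\lim_{\rho\to\infty}\Phi_\gamma(a;\rho),
\]
computed in any admissible presentation. The sign is the usual quadratic refinement, as in \cite{AB}.
\end{definition}

\begin{proposition}\label{compare}
Let $g$ be the instanton corrected c-map metric of \cite{CT1,CT2} for the prepotential $\tau(Z^0)^2/2$ and indices $\Omega_{\rm CT}$ supported on the charges $(0,q)$. Then $\Omega(\gamma)=\Omega_{\rm CT}(\gamma)$ for all primitive $\gamma$.
\end{proposition}

\begin{proof}
By \cite[Section 2.2]{CT2} we have $A=(\theta_+-2\I t\theta_3+t^2\theta_-)/f$, where $f,\theta_\pm,\theta_3$ are explicit series of Bessel functions. They show that the presentation is admissible. By \eqref{primitive}, only the terms linear in $\Omega_{\rm CT}(\gamma)$ contribute to the limit of the flux. Put $x=2|\gamma|s$. Without corrections $f=16\pi\rho$, and the coefficients of $\Omega_{\rm CT}(\gamma)$ in these series, restricted to $\{\rho\}\times Y$, are
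\[
\delta f=\frac{xK_1(x)}{2\pi^2}e_\gamma,\qquad \delta\theta_3=0,\qquad \delta\theta_++t^2\delta\theta_-=\frac{2\sqrt r}{\pi}K_0(x)(\bar Z_\gamma t^2-Z_\gamma)\,\D e_\gamma .
\]
On $\{\rho\}\times Y$, equation \eqref{AF} gives
\[
F_c\wedge A_c=-\frac{t^2}{4\rho^2}\vol,\qquad F_c\wedge\D e_\gamma=\frac{\pi\sqrt r}{\rho^2}(Z_\gamma-\bar Z_\gamma t^2)\,e_\gamma\vol .
\]
The relevant part of $F_c\wedge a$ is therefore
\[
\frac{\Omega_{\rm CT}(\gamma)\,t^2}{128\pi^3\rho^3}\big(x^2\sin^2\theta\,K_0(x)+xK_1(x)\big)e_\gamma\vol .
\]
The mean of $x^2\sin^2\theta\,e^{-x\cos\theta}$ is $xI_1(x)$. So the flux of this term is $\Omega_{\rm CT}(\gamma)\,x(I_1K_0+I_0K_1)$, which equals $\Omega_{\rm CT}(\gamma)$ by the Wronskian identity.
\end{proof}

\section{Uniform decay of the Fourier modes}\label{sec3}

The first exponentially small term of an Einstein metric on a complex hyperbolic cusp was determined in the K\"ahler case in \cite{FHJ}. We need an estimate for every Fourier mode, uniformly in the mode. We obtain it by Agmon's method \cite{Ag}, with weights that are compatible with products.

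\subsection{The weights}

Let $X_1,X_2,X_3$ be the invariant frame of $Y$ dual to $\sqrt{8\pi}\,\mathrm{Re}\,\D z$, $\sqrt{8\pi}\,\mathrm{Im}\,\D z$ and $4\pi\vartheta$. Then $X_3=\pi^{-1}\partial_\sigma$ and $[X_1,X_2]=-X_3/2$. The space $L^2(Y)$ is the orthogonal sum of spaces $\cH_\nu$, called \emph{modes}, on which $\I X_3=k$ and $-X_1^2-X_2^2=\alpha^2$. We call $k\in\mathbb Z$ the \emph{fivebrane charge}. There are two types of modes:
\begin{itemize}
\item $\cH_\gamma=\mathbb Ce_\gamma$, with $k=0$ and $\alpha=|\gamma|$.
\item The Landau levels $\cH_{k,m}$, with $k\ne0$, $m\ge0$ and $\alpha^2=|k|(m+\frac12)$. They have dimension $|k|$.
\end{itemize}
We write $u_\nu$ for the component of $u$ in $\cH_\nu$, and
\[
P=P_\nu(s)=\sqrt{4\alpha^2+k^2s^2},\qquad \delta=\tfrac12\min_{\gamma\ne0}|\gamma| .
\]

Elements of $\cH_\nu$ extend holomorphically to the complexified group. For $v\geq0$ consider the imaginary translations
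\[
T_\theta=\exp\big(-\I v(\cos\theta\,X_1+\sin\theta\,X_2)\big).
\]
They respect products. By Lemma \ref{laguerre}, the mean of $\|T_\theta u\|^2$ over $\theta$ is $\sum_\nu\omega_\nu(v)^2\|u_\nu\|^2$, where
\begin{equation}\label{omega}
\omega_\gamma(v)^2=I_0(2|\gamma|v),\qquad \omega_{k,m}(v)^2=e^{|k|v^2/2}L_m(-|k|v^2),
\end{equation}
and $L_m$ is the Laguerre polynomial.

The weights depend on two constants $1\ll M\ll s_0$. Put $s_1=3(s_0+1)$. For $s\geq s_0$ let
\[
v(s)=\min\big(s,\tfrac32(s-s_0-1)_+\big),\qquad \beta(s)=\begin{cases}s,& s\le s_1,\\ s_1+M\log(s/s_1),&s\ge s_1.\end{cases}
\]
Thus $v=0$ on $[s_0,s_0+1]$, $v=s$ for $s\ge s_1$, and $\beta\le s$. For $\gamma\neq0$ and $k\ne0$ define
\begin{equation}\label{chi}
\chi_0=\delta v,\qquad \chi_\gamma=\int_0^{|\gamma|}\big(s-\max(y,\beta)\big)_+\D y,\qquad \chi_{k,m}=\min(|k|,2)\,\frac{s^2-\beta^2}4 .
\end{equation}
The \emph{instanton weights} are $w_\nu=e^{\chi_\nu}\omega_\nu(v)\ge1$. At each $s$ they define norms
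\[
|u|_\ell^2=\sum_\nu w_\nu^2(1+P_\nu)^{2\ell}\|u_\nu\|^2 .
\]
We will also use these norms with the \emph{trivial weights} $w_\nu=1$, which correspond to $v=\chi_\nu=0$.

\begin{theorem}\label{decay}
Let $g$ be a non-perturbative deformation of $g_c$ and let $\ell\in\mathbb N$. Then $g$ has an admissible presentation such that, for suitable $M$ and $s_0$, the norms $|\partial_s^ja|_\ell$ with instanton weights are bounded on $[s_0,\infty)$ for all $j\le\ell$.
\end{theorem}

\begin{proof}
See Section \ref{proofdecay}.
\end{proof}

\subsection{Preliminary lemmas}

In this subsection a prime denotes $\partial_s$, and the constants $C$ do not depend on $M$ or $s_0$. All statements hold for both systems of weights. We put $d=s^{-1}+Ps^{-2}$.

\begin{lemma}\label{gap}
Let $\kappa>0$. If $M$ and then $s_0$ are chosen large, every non-constant mode satisfies
\begin{equation}\label{gapeq}
0\le w_\nu'/w_\nu\le P-\kappa d .
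\end{equation}
\end{lemma}

\begin{proof}
On these modes $P$ is bounded below by a positive constant. So $\kappa d\le P/4$ for large $s_0$, which settles the case of trivial weights.

The instanton weights are nondecreasing, and $\partial_v\log\omega_\nu\le P/2$ by Lemma \ref{laguerre}. For $s\le s_1$ we have $\chi_\nu=0$, so $w'/w\le3P/4$. For $s\ge s_1$ we have
\[
\chi_\gamma'=\min(\alpha,s)-\frac Ms\min(\alpha,\beta),\qquad \chi_{k,m}'=\frac{\min(|k|,2)}2\Big(s-\frac{M\beta}s\Big).
\]
Since $P=2\alpha$ in the first case and $P\ge|k|s$ in the second, we get
\[
P-w'/w\ge\tfrac12(P-2s)_++2\delta M/s .
\]
If $P\ge4s$, this is at least $P/4$. If $P\le4s$, it is at least $2\delta Md/5$.
\end{proof}

\begin{lemma}\label{product}
The norm $|u|_\ell$ is equivalent, uniformly in $s$, to $\sum|X^Iu|_0$, where $X^I$ runs over the words of length at most $\ell$ in $X_1,X_2,sX_3$. Furthermore,
\begin{align}
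\sum_\nu e^{\chi_\nu}\sup_{\theta,Y}|T_\theta u_\nu|&\le Cs\,|u|_5,\label{sup}\\
|uf|_\ell&\le Cs\big(|u|_{\ell-1}|f|_\ell+|u|_\ell|f|_{\ell-1}\big)\qquad(\ell\ge12).\label{tame}
\end{align}
\end{lemma}

\begin{proof}
For $k\neq0$, the operators $X_1\pm\I X_2$ are the raising and lowering operators of the Landau levels, scaled by $\sqrt{|k|}$. By Lemma \ref{laguerre} and $v\le s$,
\[
\omega_{k,m}\le\omega_{k,m+1},\qquad |k|(m+1)\,\omega_{k,m+1}^2\le CP^2\omega_{k,m}^2 .
\]
Hence each letter of $X^I$ costs at most a factor $CP$. Powers of the raising operator and of $sX_3$ give the reverse inequality. On characters the equivalence is clear.

We have $X_iT_\theta=T_\theta(X_i+O(v)X_3)$. For $k\neq0$, the embedding $H^2(Y)\subset C^0(Y)$ therefore gives $\sup|T_\theta u_\nu|\le C(1+P)^2\omega_\nu\|u_\nu\|$. For $k=0$ we use $e^{v\alpha}\le C(1+sP)^{1/4}\omega_\gamma$. Since $\sum_\nu(1+P_\nu)^{-4}\le C$, the Cauchy--Schwarz inequality gives \eqref{sup}.

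The exponent $\chi_\gamma$ is a nondecreasing concave function of $|\gamma|$, bounded by $(s^2-\beta^2)/2$. It follows from \eqref{chi} that $\chi_{\nu_3}\le\chi_{\nu_1}+\chi_{\nu_2}$ whenever $\cH_{\nu_1}\cdot\cH_{\nu_2}$ has a component in a non-constant mode $\cH_{\nu_3}$. Multiplication by $u_\nu$ shifts the fivebrane charge by a fixed amount, and it permutes the characters if $\nu$ is a character. Also, $\chi_{k,m}$ does not depend on $m$. If $\Pi$ denotes the projection away from the constants, we conclude that
\[
\|e^\chi\,\Pi\,T_\theta(u_\nu f)\|\le e^{\chi_\nu}\sup|T_\theta u_\nu|\;\|e^\chi T_\theta f\| .
\]
We sum over $\nu$ and take the $L^2$-mean over $\theta$. For the constant mode, every weight is at least $C^{-1}e^{\delta v}$, so $e^{\delta v}|(uf)_0|\le C|u|_0|f|_0$. Altogether $|uf|_0\le Cs|u|_5|f|_0$. Now \eqref{tame} follows from the Leibniz rule and the first statement.
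\end{proof}

Let $D$ stand for any of $\partial_s,X_1,X_2,sX_3$. A \emph{model operator} on vector-valued functions is an operator
\[
L=-\partial_s^2+P^2+E,\qquad E=s^{-2}E_2+s^{-1}E_1+s^{-2}E_0 ,
\]
where $E_j$ is a sum of words of length $j$ in the $D$'s. The coefficients are matrices that depend only on $s$ and are bounded with all their derivatives. In the coordinate $s$,
\[
g_c=\frac{Vs^2}{64\pi^2\rho^2}\Big(\D s^2+2\pi|\D z|^2+\frac{(4\pi\vartheta)^2}{V^2s^2}\Big),\qquad V=1+O(s^{-2}),
\]
and the connection coefficients of the orthonormal frame are bounded. Consequently, each of the natural operators of Laplace type used below becomes a model operator after multiplication by the conformal factor, which is asymptotic to $s^{-2}$.

For $\ell,N\in\mathbb N$ we define
\[
\|u\|_N^2=\int_{s_0}^\infty s^{2N}\big(|u|_{\ell+2}^2+|u'|_{\ell+1}^2+|u''|_\ell^2\big)\D s,\qquad \|f\|_{N,*}^2=\int_{s_0}^\infty s^{2N+4}|f|_\ell^2\,\D s .
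\]
As the weights are nondecreasing in $s$, integration from infinity gives
\begin{equation}\label{trace}
|u|_{\ell+1}+|u'|_\ell\le Cs^{-N}\|u\|_N .
\end{equation}
By the \emph{boundary condition} we mean that all non-constant modes of $u$ vanish at $s_0$.

\begin{lemma}\label{linear}
Let $L$ be a model operator and fix $\ell$. Choose $N$, $\kappa$ and $s_0$ large, in this order, and assume \eqref{gapeq}. If $\|f\|_{N,*}<\infty$, then $Lu=f$ has a unique solution $u=Gf$ with $\|u\|_N<\infty$ that satisfies the boundary condition. Moreover $\|Gf\|_N\le C\|f\|_{N,*}$.
\end{lemma}

\begin{proof}
The operator $L$ preserves the constant mode and its orthogonal complement. In this proof $\|\cdot\|_2$ is the $L^2$-norm on $[s_0,\infty)\times Y$.

On a non-constant mode put $\varrho=\sqrt{Pd}$ and $W=s^{N+2}w(1+P)^\ell\varrho$. For large $\kappa$ we have $0\le W'/W\le P-\kappa d/2$. The $H^1$ solution of the Dirichlet problem for $-u''+P^2u=f$ satisfies Agmon's identity
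\[
\mathrm{Re}\int W^2f\bar u=\int|(Wu)'|^2+\big(P^2-(W'/W)^2\big)|Wu|^2\ \ge\ \int|(Wu)'|^2+\frac\kappa2\varrho^2|Wu|^2 .
\]
To justify the resulting estimate, one first replaces $W$ by $\min(W,n)$ and lets $n\to\infty$. We have $\varrho\le P$ and $\|W\varrho^{-1}f\|_2=\|f\|_{N,*}$. Summing over the modes, we obtain
\[
\|W\varrho u\|_2+\|W\varrho P^{-1}u'\|_2\le C\kappa^{-1/2}\|f\|_{N,*}.
\]
Now $\varrho^2=P/s+P^2/s^2$ and $u''=P^2u-f$. With the first part of Lemma \ref{product}, this gives
\[
\|u\|_N\le C\|f\|_{N,*},\qquad \|Eu\|_{N,*}\le C(\kappa^{-1/2}+s_0^{-2})\|f\|_{N,*}.
\]

On the constant mode we solve $-u''=f$ by integrating twice from infinity. For $W=s^{N+2}w_0$, Hardy's inequality gives $\|Ws^{-1}u'\|_2+\|Ws^{-2}u\|_2\le CN^{-1}\|Wf\|_2$. So the same two bounds hold, with $N^{-1}$ in place of $\kappa^{-1/2}$.

A Neumann series now produces $G$. If $Lu=0$ and $\|u\|_N<\infty$, the bounds above with $N-2$ in place of $N$ and $f=-Eu$ show that $u=0$.
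\end{proof}

We next consider nonlinear equations
\begin{equation}\label{general}
Lu=Q(u;f),
\end{equation}
where $f$ is a given vector-valued function and $Q$ is a power series in $f$ and the $D^Iu$ with $|I|\le2$. We assume that $Q$ has no constant term and that its linear part involves only $f$. We also assume that its coefficients of degree $n$ depend only on $s$ and are bounded by $(Cs^C)^n$, together with any fixed number of derivatives. We only consider solutions whose 2-jet is smaller than a high negative power of $s$. For those, the analytic implicit function theorem lets us solve \eqref{general} for $u''$. We may therefore assume that $u''$ does not occur in $Q$.

\begin{proposition}\label{contraction}
Fix $\ell\ge20$. There is $N_1$ such that the following holds when $N$, $M$ and $s_0$ are chosen large, in this order. If $\|s^{N_1}f\|_N\le1$, then \eqref{general} has a unique solution with $\|u\|_N\le1$ that satisfies the boundary condition. If $Q$ has no linear part, then $\|u\|_N\le\|s^{N_1}f\|_N^2$.
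\end{proposition}

\begin{proof}
By \eqref{trace}, each $D^Iu$ that occurs in $Q$ satisfies $|D^Iu|_{\ell-1}\le Cs^{-N}\|u\|_N$. By \eqref{tame}, a monomial of $Q$ is estimated by the norm $|\cdot|_\ell$ of one factor and the norms $|\cdot|_{\ell-1}$ of the others. For large $N_1$ and $N$ the decay of the factors absorbs all powers of $s$, and we obtain on the unit ball
\[
\|Q(u;f)\|_{N,*}\le\frac C{s_0}\big(\|s^{N_1}f\|_N+\|u\|_N^2\big),\qquad \|Q(u_1;f)-Q(u_2;f)\|_{N,*}\le\frac C{s_0}\|u_1-u_2\|_N .
\]
If $Q$ has no linear part, the term with $f$ in the first bound can be squared. By Lemma \ref{linear}, $u\mapsto GQ(u;f)$ is a contraction of the unit ball, and the claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}\label{proofdecay}

\begin{proof}
We first fix the gauge. The condition that $\Exp(\xi)$ be a harmonic map from $g$ to $g_c$ has the form \eqref{general}, where $f$ is the 1-jet of $g-g_c$ and $L$ is a multiple of $\nabla^*\nabla-\mathrm{Ric}$. Proposition \ref{contraction} with trivial weights gives a solution $\xi=O(s^{-N})$. The universal cover of the end has bounded geometry, so interior elliptic estimates give the same decay for all derivatives. Then $L\xi=O(s^{-2N+C})$. Applying Lemma \ref{linear} to a cut-off of $\xi$ improves the exponent $N$, and by iteration $\xi=O(s^{-\infty})$.

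The map $\Exp(\xi)$ is a diffeomorphism between neighbourhoods of infinity, and $h=\Exp(\xi)_*g-g_c$ is $O(s^{-\infty})$. The identity map from $g_c+h$ to $g_c$ is harmonic. In this gauge the Einstein equation has the form $Lh=Q(h)$, where $L$ is a multiple of $\nabla^*\nabla-2\mathring R$ and $Q$ has no linear part.

Let $u$ be a cut-off of $h$ that vanishes near $s_0$ and equals $h$ for $s\ge s_0+1$. Then $Lu=Q(u)+f$, where $f$ is supported in $[s_0,s_0+1]$. On this interval the two systems of weights agree. We use the Sobolev index $2\ell+20$. For large $s_0$ the hypothesis on $f$ in Proposition \ref{contraction} holds for both systems, and $\|u\|_N\le1$ for the trivial weights. The solution provided for the instanton weights also lies in the unit ball for the trivial weights. By uniqueness it equals $u$.

By \eqref{trace}, $h$ and $h'$ are thus $O(s^{-N})$ in the instanton norms. Differentiating the equation and using \eqref{tame}, we bound the higher $s$-derivatives. We obtain a frame of $\Lambda^+$ for $g_c+h$ from that of $g_c$ by projection and the Gram--Schmidt process. Then $a$ is a convergent power series in the 1-jet of $h$, and the stated bound follows from \eqref{tame}.

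It remains to check admissibility. All weights are at least $C^{-1}e^{\delta s}$ for large $s$. For fixed $\alpha,\epsilon>0$ and large $s$, all weights except those of the characters with $|\gamma|<\alpha$ are at least $e^{(2\alpha-\epsilon)s}$. Interpolating with $a=O(s^{-\infty})$, we find $a\in\cA$.
\end{proof}

\section{Fivebrane amplitudes and the growth of the BPS indices}\label{sec4}

We fix a presentation that satisfies the conclusion of Theorem \ref{decay} with $\ell=100$. The arguments below lose only a bounded number of derivatives, and estimates are understood to include the remaining ones. We work at large $s$, where $v=s$, $\beta=O(\log s)$ and $\chi_\nu\geq\delta s$ for all $\nu$.

Let $u$ be a component of $a$ or of one of its derivatives. Write $u^{(k)}$ for its part of fivebrane charge $k$, and $u^{(\ge j)}$ for its part with $|k|\ge j$. By \eqref{sup},
\begin{equation}\label{factors}
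\sup|T_\theta u^{(0)}|\le Cs\,e^{-\delta s},\qquad \sup|T_\theta u^{(\ge j)}|\le Cs\,e^{-j(s^2-\beta^2)/4}\quad(j=1,2).
\end{equation}
For functions of charge $\pm1$ we set
\[
\nn u=e^{s^2/4}\sup_\theta\|T_\theta u\| .
\]
We call $u$ \emph{moderate} if $\nn u=O(e^{\epsilon s})$ for all $\epsilon>0$, and \emph{negligible} if $\nn u=O(e^{-\epsilon s})$ for some $\epsilon>0$. We write $\equiv$ for equality up to negligible terms. By \eqref{nonlin}, \eqref{sup} and \eqref{factors},
\begin{equation}\label{almostlinear}
a^{(1)}\text{ is moderate},\qquad F_c\wedge\nabla a^{(1)}\equiv0 .
\end{equation}

\subsection{A normal form in fivebrane charge one}

Put $e(r)=r^{-4\pi c}e^{-4\pi r}$, so that $\partial_\rho\log e=-4\pi V$.

\begin{proposition}\label{normal}
For each $m\geq0$ and $\psi\in\cH_{1,m}$ there is a $t$-independent 1-form $b_m(\psi)$, linear in $\psi$, which solves $F_c\wedge\nabla b_m=0$ and satisfies
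\begin{equation}\label{bm}
\nn{b_m}+\nn{\nabla b_m+4\pi\lambda\,e(r)r^{-m}\psi\,\eta\wedge\D\bar z}=O(r^{-4\pi c-m/2}),\qquad \nn{\nabla b_m}=O(r^{1-4\pi c-m/2}).
\end{equation}
There are moderate $\phi,\xi$ and elements $\psi_m\in\cH_{1,m}$ with the following property. For every $n$ and all sufficiently large $m_0$,
\begin{equation}\label{expansion}
a^{(1)}+\nabla\phi+\iota_\xi F_c\equiv\sum_{m<m_0}b_m(\psi_m)+b_*,\qquad \nn{b_*}+\nn{\nabla b_*}=O(s^{-n}).
\end{equation}
\end{proposition}

We call the $\psi_m$ produced in the proof the \emph{fivebrane amplitudes}.

\begin{proof}
Let $R,\bar R,H,\bar H$ be the frame dual to $\eta,\bar\eta,\D z,\D\bar z$. The fields $R,\bar R$ commute with $H,\bar H$. In charge one,
\[
R=\tfrac12(V^{-1}\partial_\rho-4\pi),\qquad \bar R=\tfrac12(V^{-1}\partial_\rho+4\pi),\qquad \bar HH=-2\pi m\ \text{ on }\cH_{1,m},
\]
and $H$ lowers the level. By a \emph{transport equation} we mean an equation $(R+O(1/\rho))u=f$ whose zeroth order coefficient depends only on $\rho$. Its homogeneous solutions grow like $e^{4\pi\rho}\rho^{O(1)}$. For a fixed function on $Y$, the norm $\nn{\cdot}$ increases with $s$. Hence, for moderate $f$, integration from infinity gives the unique moderate solution. It is negligible if $f$ is, and $\nn u=O(s^{-n})$ if $\nn f=O(s^{-n})$.

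\emph{Step 1: choice of gauge.} For a form $u=u_0+tu_1+t^2u_2$ of weight one, and with $A_1=-\I\vartheta/2\rho$, we have
\begin{equation}\label{components}
\begin{gathered}
(\nabla u)_0=\D u_0+A_1\wedge u_0-\lambda\D z\wedge u_1,\qquad (\nabla u)_2=\D u_2-A_1\wedge u_2+\lambda\D\bar z\wedge u_1,\\
(\nabla u)_1=\D u_1+2\lambda(\D\bar z\wedge u_0-\D z\wedge u_2),\\
-4\rho^2F_c=\sqrt r\,\eta\wedge\D z+t\big(V^{-1}\eta\wedge\bar\eta+Vr\,\D z\wedge\D\bar z\big)+t^2\sqrt r\,\bar\eta\wedge\D\bar z .
\end{gathered}
\end{equation}
Let $\tilde a=a^{(1)}+\nabla\phi$ and $\hat a=\tilde a+\iota_\xi F_c$. The coefficient of $t$ in $F_c$ is non-degenerate, so the condition $\hat a_1=0$ determines $\xi$. With this choice,
\[
\hat a_2(R)=\tilde a_2(R),\qquad \hat a_2(\bar H)=\tilde a_2(\bar H)+V\sqrt r\,\tilde a_1(R),\qquad \hat a_0(R)=\tilde a_0(R)+\frac{\tilde a_1(\bar H)}{V\sqrt r}.
\]
Setting these three expressions to zero gives transport equations for $\phi_2$, $\phi_1$ and $\phi_0$, in this order. We take their moderate solutions.

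By gauge invariance and \eqref{almostlinear}, we still have $F_c\wedge\nabla\hat a\equiv0$. By \eqref{components}, the coefficient of $t^4$ in this equation is a transport equation for $\hat a_2(H)$ with negligible right-hand side. So $\hat a_2(H)\equiv0$. In the same way the coefficient of $t^3$ then gives $\hat a_2(\bar R)\equiv0$, and that of $t^2$ gives $\hat a_0(H)\equiv0$. We conclude that
\[
\hat a\equiv b:=\lambda(\Theta\,\D\bar z+\Xi\,\bar\eta)
\]
for two moderate functions $\Theta$ and $\Xi$. For a form of this type,
\begin{equation}\label{nablab}
\nabla b=\lambda\Big(\D-\frac{\eta\wedge}{2\rho}\Big)(\Theta\,\D\bar z+\Xi\,\bar\eta)+2t\lambda^2\,\Xi\,\D\bar z\wedge\bar\eta .
\end{equation}
Only the coefficients of $t^0$ and $t^1$ in $F_c\wedge\nabla b$ can be non-zero. Using $\D\bar\eta=\frac12\D z\wedge\D\bar z$, they give
\begin{equation}\label{system}
\bar R\Theta\equiv\bar H\Xi,\qquad H\Theta+V^2r(R+\varkappa)\Xi\equiv0,\qquad \varkappa=\frac1{2V^2r}+\frac1{V\rho}-\frac1{2\rho}.
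\end{equation}
Eliminating $\Xi$, we obtain an equation that preserves each Landau level:
\begin{equation}\label{scalar}
\bar HH\Theta+V^2r(R+\varkappa)\bar R\Theta\equiv0 .
\end{equation}

\emph{Step 2: a fixed level.} Write the level $m$ component of $\Theta$ as $e(r)y(r)$. Since $\omega_{1,m}(s)$ is comparable to $s^me^{s^2/4}$, its norm $\nn{\cdot}$ is comparable to $r^{-4\pi c+m/2}\|y\|$. Equation \eqref{scalar} becomes
\begin{equation}\label{ode}
\partial_r^2y-\big(8\pi+O(1/r)\big)\partial_ry-\frac{8\pi m}r\,y=O(e^{-\epsilon s}),
\end{equation}
with rational coefficients. By \cite[Chapter 7]{Ol}, the homogeneous equation has a solution of size $e^{8\pi r}r^{O(1)}$ and a solution $y_m=r^{-m}(1+O(1/r))$, whose expansion may be differentiated. Variation of constants from infinity gives a particular solution that is $O(e^{-\epsilon s})$. As $\Theta$ is moderate, we conclude that $y=y_m\psi_m+O(e^{-\epsilon s})$ for a unique $\psi_m\in\cH_{1,m}$.

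We define $b_m(\psi)$ by $\Theta=e(r)y_m\psi$ and $\bar H\Xi=\bar R\Theta$. For $m=0$ this means $y_0=1$ and $\Xi=0$. Since $\bar H$ is injective, \eqref{system} holds exactly. For $m\geq1$ the function $\Xi$ has level $m-1$ and size $O(e(r)r^{-m-1})$.

The $g_c$-norms of $\eta$, $\D z$ and $\lambda\D z$ are of order $r$, $r^{1/2}$ and $1$. Raising or lowering the level multiplies $\nn{\cdot}$ by $O(r^{1/2})$ or $O(r^{-1/2})$, respectively. Finally, $R\Theta=(-4\pi+O(1/r))\Theta$ and $\bar R\Theta=O(1/r)\Theta$. Inserting these facts in \eqref{nablab} gives \eqref{bm}.

\emph{Step 3: the high levels.} In charge one, $-2/\pi$ times the operator in \eqref{scalar} is a model operator. Here we use that a bounded zeroth order term is a bounded multiple of $s^{-1}(sX_3)$. Restrict this operator to the levels $m\ge m_0$, and use the weights $w=e^{s^2/4}\omega_{1,m}(s)$. They satisfy
\[
P-\frac{w'}w\ge\frac{P-s}2=\frac{2m+1}{P+s}.
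\]
Hence \eqref{gapeq} holds for any prescribed $\kappa$ once $m_0$ and $s$ are large. The proof of Lemma \ref{linear} then applies, with any prescribed $N$, to a cut-off of the part of $\Theta$ of level at least $m_0$. By \eqref{trace}, this part is $O(s^{-N+C})$ in the norm $\nn{\cdot}$. The second equation of \eqref{system} is a transport equation for $\Xi$. It gives the same bound for the high levels of $\Xi$, and shows that each low level agrees with that of $\sum b_m(\psi_m)$ up to a negligible term. This proves \eqref{expansion}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $g$ be a non-perturbative deformation of $g_c$, and let $m\ge0$ be such that $\psi_j=0$ for all $j<m$. Then, as $S=\pi|Z_\gamma|^2\to\infty$ through primitive charges,
\begin{equation}\label{maineq}
\Omega(\gamma)=256\pi^4\,\frac{(-8\pi)^m}{m!}\Big(\frac S{4\pi}\Big)^{2-8\pi c-m}e^S\Big(\|\psi_m\|^2+O(S^{-1/2})\Big).
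\end{equation}
In particular, \eqref{headline} holds for every $g$.
\end{theorem}

We first show that products of D-instantons do not contribute to this asymptotic formula. From now on $\alpha=|\gamma|$, so that $S=\alpha^2/2$.

\begin{lemma}\label{DD}
Let $u_1,u_2$ have fivebrane charge zero, and suppose that $|u_1|_1$ and $|u_2|_1$ grow at most polynomially in $s$. Then there is $\epsilon>0$ such that, for all primitive $\gamma$,
\[
\int_{s_1}^\infty e^{2\alpha s}\,|(u_1u_2)_\gamma|\,\D s=O(e^{S-\epsilon\alpha}).
\]
\end{lemma}

\begin{proof}
For $x\geq0$ let $J(x)=sx+\int_0^x(s-\max(y,\beta))_+\D y$. This function is increasing and concave, and a direct computation gives
\begin{equation}\label{J}
2sx-J(x)\le\tfrac12\big(x^2+\beta^2-(x-s)_+^2\big).
\end{equation}
We have $e^{J(|\gamma'|)}\le C(1+s|\gamma'|)^{1/4}w_{\gamma'}$ for $\gamma'\neq0$. By the Cauchy--Schwarz inequality, the integrand is at most $Cs^C(e^{\mathcal I_0}+\max e^{\mathcal I})$, where
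\[
\mathcal I_0=2\alpha s-J(\alpha)-\delta s,\qquad \mathcal I=2\alpha s-J(\alpha_1)-J(\alpha_2).
\]
The first term accounts for the constant modes. The maximum runs over the decompositions $\gamma=\gamma_1+\gamma_2$ with $\alpha_i=|\gamma_i|$ and $0<\alpha_1\le\alpha_2$. Since $\beta=O(\log s)$, the required bound for $\mathcal I_0$ follows from \eqref{J}. For $\mathcal I$ we take $\alpha$ large and distinguish three ranges.
\begin{itemize}
\item Let $s\le\alpha/2$. Subadditivity of $J$ and \eqref{J} give $\mathcal I\le S+\beta^2/2-\alpha^2/8$.
\item Let $\alpha/2\le s\le\alpha^{10}$. Then $2\delta\le\beta\le\alpha/2$. The slope of $J$ is $2s-\beta$ on $[0,2\delta]$ and $2s-\alpha/2$ at $\alpha/2$. Put $x=\min(\alpha_1,\alpha/2)\ge2\delta$. Since $\alpha_2\ge\alpha/2$ and $\alpha-\alpha_2\le x$, concavity gives
\[
J(\alpha)-J(\alpha_2)\le(2s-\alpha/2)\,x\le J(\alpha_1)-2\delta(\alpha/2-\beta).
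\]
By \eqref{J}, $\mathcal I\le S-\delta\alpha+O(\log^2\alpha)$.
\item Let $s\ge\alpha^{10}$, and put $x_i=\min(\alpha_i,2\alpha)$. We claim that $x_1+x_2-\alpha\ge\epsilon\alpha^{-3}$. This is clear if $\alpha_2\ge2\alpha$. Otherwise $\gamma_1$ and $\gamma_2$ are not collinear, because $\gamma$ is primitive. They then span a lattice triangle, whose area is bounded below, and the claim follows from Heron's formula. By \eqref{J},
\[
\mathcal I\le-2\epsilon s\alpha^{-3}+4\alpha^2+\beta^2\le-\epsilon s^{7/10}.
\]
\end{itemize}
Each range contributes $O(e^{S-\epsilon\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use \eqref{stokes} with a fixed large $\rho_1$ and $\rho_2\to\infty$. The flux at $\rho_1$ is $O(e^{C\alpha})$. The components of $\cN(a)$ are sums of products of two, three or four components of $a$ and $\nabla a$. We split each factor into its parts of fivebrane charge $0$, $1$, $-1$ and $|k|\ge2$.

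\emph{Step 1: reduction to one pair.} Terms in which all factors have charge zero contribute $O(e^{S-\epsilon\alpha})$, by \eqref{contribution}, \eqref{tame} and Lemma \ref{DD}.

For the other terms we choose $\theta$ such that $T_\theta e_\gamma=e^{\alpha s}e_\gamma$. Then $|u_\gamma|\le e^{-\alpha s}\|T_\theta u\|_{L^1}$ for any $u$. In particular, for $u_\pm$ of charge $\pm1$,
\begin{equation}\label{bilinear}
|(u_+u_-)_\gamma|\le e^{-\alpha s-s^2/2}\,\nn{u_+}\,\nn{u_-}.
\end{equation}
A term of total charge zero with one charged factor has at least two of them. If it also has a third factor, or a factor with $|k|\ge2$, then \eqref{factors} bounds its coefficient of $e_\gamma$ by $Ce^{-\alpha s-s^2/2-\epsilon s}$. Its contribution is at most
\[
C\int e^{\alpha s-s^2/2-\epsilon s}\,\D s=O(e^{S-\epsilon\alpha}).
\]
By \eqref{bilinear}, the same bound holds for the product of a moderate and a negligible function. The only remaining term is $\cE''(a^{(1)},a^{(-1)})$, where $\cE'$ and $\cE''$ denote the derivatives of $\cE$ at $A_c$. Explicitly,
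\[
\cE'u=2F_c\wedge\nabla u,\qquad \cE''(u_1,u_2)=2\nabla u_1\wedge\nabla u_2-2F_c\wedge(u_1\wedge\partial_tu_2+u_2\wedge\partial_tu_1).
\]

\emph{Step 2: removal of the gauge terms.} The map $\cE$ is equivariant under bundle automorphisms. Let $\mathcal L$ be the Lie derivative along the infinitesimal automorphism $(\phi,\xi)$. Differentiating the equivariance at $A_c$ in the direction $u$ gives
\[
\cE''(\nabla\phi+\iota_\xi F_c,\,u)=\mathcal L(\cE'u)-\cE'(\mathcal Lu).
\]
This identity extends complex bilinearly. Let $(\phi,\xi)$ and $u$ be moderate of opposite charges, with $\cE'u\equiv0$. The first term on the right contributes $O(e^{S-\epsilon\alpha})$ by Step 1. By Lemma \ref{fluxlemma}, the second contributes the difference of the fluxes of $\mathcal Lu$ at $\rho_1$ and at infinity. These are $O(e^{C\alpha})$ and zero, respectively.

We apply this to both arguments of $\cE''$. By the reality condition, $a^{(-1)}$ has an expansion like \eqref{expansion}, with $t^2\bar b_j$ in place of $b_j$. By \eqref{contribution}, \eqref{bilinear} and Lemma \ref{integrals}, a product with $\nn{u_+}\nn{u_-}=O(r^n)$ contributes $O(S^ne^S)$. Hence, for every $n$ and sufficiently large $m_0$,
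\begin{equation}\label{allorders}
(-1)^{pq}\,\Omega(\gamma)=-256\pi^3\sum_{i,j<m_0}\oint\frac{\D t}{2\pi\I}\int_{\rho\ge\rho_1}\mu_\gamma\,\cE''\big(b_i(\psi_i),t^2\,\overline{b_j(\psi_j)}\big)+O(S^{-n}e^S).
\end{equation}

\emph{Step 3: the leading term.} By \eqref{bm}, the term $(i,j)$ of \eqref{allorders} is $O(S^{2-8\pi c-(i+j)/2}e^S)$. Within the error allowed in \eqref{maineq}, only $i=j=m$ contributes, and we may replace $\nabla b_m$ by its leading term. We have $\eta\wedge\D\bar z\wedge\bar\eta\wedge\D z=-4V\D\rho\wedge\vol$. So we may replace $\cE''$ by
\[
-32\pi^2\,t^2\,\frac{rV}{\rho^2}\,e(r)^2r^{-2m}|\psi_m|^2\,\D\rho\wedge\vol .
\]
We carry out the integrals over $t$ and $Y$, and use $\rho rV=r^2(1+O(1/r))$. Up to the allowed error, this gives
\[
(-1)^{pq}\,\Omega(\gamma)=2048\pi^5\,\big(|\psi_m|^2\big)_\gamma\int r^{2-8\pi c-2m}e^{-8\pi r}I_0(2\alpha s)\,\D r .
\]
By Lemma \ref{laguerre}, the Fourier coefficient equals $(-1)^{pq}e^{-S}L_m(2S)\|\psi_m\|^2$. By Lemma \ref{integrals}, the integral is $(8\pi)^{-1}(S/4\pi)^{2-8\pi c-2m}e^{2S}(1+O(S^{-1/2}))$. Finally,
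\[
L_m(2S)=\frac{(-8\pi)^m}{m!}\Big(\frac S{4\pi}\Big)^m\big(1+O(1/S)\big).
\]
Multiplying these factors gives \eqref{maineq}.
\end{proof}

\begin{corollary}\label{cor}
Let $g$ be a non-perturbative deformation of $g_c$. Then:
\begin{itemize}
\item $\log|\Omega(\gamma)|=S+(2-8\pi c)\log S+O(1)$ as $S\to\infty$ if and only if $\psi_0\ne0$.
\item If for some $n$ we have $|\Omega(\gamma)|\ge S^{-n}e^S$ for infinitely many primitive $\gamma$, then some fivebrane amplitude is non-zero. The first such level $m$ and the norm $\|\psi_m\|$ are determined by the BPS indices. In particular they do not depend on the presentation.
\item If some fivebrane amplitude is non-zero, then $\Omega(\gamma)\ne0$ for all but finitely many primitive $\gamma$, and $\sum_\gamma|\Omega(\gamma)|e^{-x|Z_\gamma|}$ diverges for every $x>0$.
\end{itemize}
\end{corollary}

\begin{proof}
If some amplitude is non-zero, apply Theorem \ref{main} at the first such level. If all amplitudes vanish, apply it for every $m$.
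\end{proof}

\begin{remark}
Formula \eqref{allorders} shows that, to all orders in $1/S$, the index $\Omega(\gamma)$ is a sesquilinear form in the sequence $(\psi_m)$, with coefficients that depend only on $c$, $\tau$ and $\gamma$. This is the structure conjectured in \cite{OSV}. It fits the proposal of \cite{APP} that the charge one fivebrane amplitude is the topological string wave function. We have not used that identification.
\end{remark}

\section{Examples with a non-zero fivebrane amplitude}\label{sec5}

The space $\cH_{1,0}$ is the kernel of $H$ in charge one. It is spanned by the theta function
\[
\psi=e^{-\I\pi(\sigma+\zeta\widetilde\zeta)}\sum_{n\in\mathbb Z}e^{\I\pi\bar\tau(\zeta+n)^2-2\pi\I n\widetilde\zeta}.
\]
By Proposition \ref{normal}, the real form
\[
a_{\rm lin}=\lambda\,e(r)\big(\psi\,\D\bar z+t^2\bar\psi\,\D z\big)
\]
solves the linearized equation. We now complete it to an exact solution.

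\begin{theorem}\label{example}
For all $c$ and $\tau$, and all sufficiently small $\varepsilon>0$, there is a non-perturbative deformation $g_\varepsilon$ of $g_c$ with $\psi_0=\varepsilon\psi+O(\varepsilon^2)$. Its BPS indices satisfy
\[
\Omega(\gamma)=C_\varepsilon\,S^{2-8\pi c}e^S\big(1+O(S^{-1/2})\big),\qquad C_\varepsilon>0 .
\]
\end{theorem}

\begin{proof}
After division by the volume form, $F_c\wedge\nabla a$ becomes a real first order operator $\mathcal Da$ with values in $S_0^2\Lambda^+$. It is a constant multiple of the trace-free symmetric part of $(\nabla a)^+$. Let $\omega_1,\omega_2,\omega_3$ be an orthonormal frame of $\Lambda^+$. The symbol of $\mathcal D^*$ at a vector $x$ is a constant multiple of
\[
(u_{ij})\mapsto\sum_{i,j} u_{ij}\,\iota_x\omega_j\otimes\omega_i .
\]
The 1-forms $\iota_x\omega_j$ are orthogonal, and their common length is a constant multiple of $|x|$. So $\mathcal D\mathcal D^*$ has the principal symbol of a positive multiple of $\nabla^*\nabla$, and it gives a model operator.

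We substitute $a=\varepsilon a_{\rm lin}+\mathcal D^*u$ in \eqref{nonlin}. The result has the form \eqref{general}, where $f$ is the 1-jet of $\varepsilon a_{\rm lin}$ and $Q$ has no linear part. In the instanton norms, $a_{\rm lin}$ and its derivatives are $O(s^Ce^{-\beta^2/4})$, which decays faster than every power of $s$. We fix a large Sobolev index and $N,M,s_0$ as in Proposition \ref{contraction}. For small $\varepsilon$ we obtain a solution with $\|u\|_N=O(\varepsilon^2)$. It is real by uniqueness.

The equation is elliptic at this small solution, so $u$ is smooth and all its derivatives are bounded. As in Section \ref{proofdecay}, $a$ lies in $\cA$ and satisfies the conclusion of Theorem \ref{decay}. The connection $A_c+a$ solves \eqref{QK}, and its curvature is close to $F_c$. It therefore defines a QK metric $g_\varepsilon$ with $g_\varepsilon-g_c=O(s^{-\infty})$.

It remains to compute $\psi_0$. The construction of $\psi_0$ in Proposition \ref{normal} is linear in $a^{(1)}$, and it sends $\varepsilon a_{\rm lin}^{(1)}$ to $\varepsilon\psi$. For $(\mathcal D^*u)^{(1)}$, both bounds in \eqref{almostlinear} hold with constants $O(\varepsilon^2)$. The corresponding solution of \eqref{ode} therefore has right-hand side $O(\varepsilon^2e^{-\epsilon s})$, and its value at a fixed large $r$ is $O(\varepsilon^2)$. Its amplitude is thus $O(\varepsilon^2)$. Hence $\psi_0=\varepsilon\psi+O(\varepsilon^2)$, and the last claim follows from Theorem \ref{main}.
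\end{proof}

\begin{remark}
By Corollary \ref{cor}, the BPS indices of $g_\varepsilon$ satisfy neither the mutual locality nor the convergence property of \cite{CT1}. The metric is nevertheless smooth on a neighbourhood of infinity. Thus the divergence of the D-instanton series is no obstruction to the existence of a QK metric, as anticipated in \cite{PV}.
\end{remark}

\appendix

\section{Identities for Laguerre and Bessel functions}\label{app}

The first statement below is a form of Gutzmer's formula for the Heisenberg group; compare \cite{Th}.

\begin{lemma}\label{laguerre}
Let $\omega_\nu$ be as in \eqref{omega}.
\begin{itemize}
\item The mean of $\|T_\theta u\|^2$ over $\theta$ is $\sum_\nu\omega_\nu^2\|u_\nu\|^2$. For $k\ne0$ and every $\theta$ we have $\|T_\theta u_{k,m}\|=\omega_{k,m}\|u_{k,m}\|$.
\item We have
\[
0\le\partial_v\log\omega_\nu\le\tfrac12\sqrt{4\alpha^2+k^2v^2},\qquad 1\le\frac{\omega_{k,m+1}^2}{\omega_{k,m}^2}\le2+\frac{|k|v^2}{m+1}.
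\]
\item For $\psi\in\cH_{1,m}$ and $\gamma=(p,q)$ we have $(|\psi|^2)_\gamma=(-1)^{pq}e^{-S}L_m(2S)\|\psi\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
On characters, the first statement is the integral formula for $I_0$. The space of charge $k\ne0$ is a sum of $|k|$ harmonic oscillators. On each of them
\[
-\I(\cos\theta\,X_1+\sin\theta\,X_2)=\tfrac12\sqrt{|k|}\,\big(e^{\pm\I\theta}\mathsf a+e^{\mp\I\theta}\mathsf a^\dagger\big),
\]
where $\mathsf a$ is the annihilation operator. Averaging over $\theta$ removes the cross terms between different levels. The diagonal terms are given by the standard formula \cite[Chapter 1]{Fo}
\begin{equation}\label{matrix}
\langle m|e^{x(\mathsf a+\mathsf a^\dagger)}|m\rangle=e^{x^2/2}L_m(-x^2),\qquad x\in\mathbb C .
\end{equation}

By the Bessel and Laguerre equations, $y=\omega_\nu^2$ solves $\partial_v^2y+v^{-1}\partial_vy=(4\alpha^2+k^2v^2)y$. Its logarithmic derivative $u$ is non-negative, vanishes at $v=0$, and satisfies $\partial_vu\le4\alpha^2+k^2v^2-u^2$. Hence $u\le\sqrt{4\alpha^2+k^2v^2}$. The bounds on the ratio follow from $L_m(-x)=\sum_j\binom mjx^j/j!$ and
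\[
(m+1)L_{m+1}(-x)=(2m+1+x)L_m(-x)-mL_{m-1}(-x).
\]

Finally, the group law and $\Lambda$-invariance show that in charge one, multiplication by $\bar e_\gamma$ is right translation by $(p,q,pq)$. The central factor $(0,0,pq)$ acts by $(-1)^{pq}$. The factor $(p,q,0)$ acts by $\exp(2|\gamma|(\cos\theta\,X_1+\sin\theta\,X_2))$ for some $\theta$. The last statement is then \eqref{matrix} with $x=\I|\gamma|$.
\end{proof}

\begin{lemma}\label{integrals}
Fix $n\in\mathbb R$ and $r_1>0$. With $s=\sqrt{8\pi r}$ and $S=\alpha^2/2\to\infty$,
\begin{align*}
\int_{r_1}^\infty r^ne^{-\alpha s-s^2/2}I_0(2\alpha s)\,\D r&=O(S^ne^S),\\
\int_{r_1}^\infty r^ne^{-s^2}I_0(2\alpha s)\,\D r&=\frac1{8\pi}\Big(\frac S{4\pi}\Big)^ne^{2S}\big(1+O(S^{-1/2})\big).
\end{align*}
\end{lemma}

\begin{proof}
We have $I_0(2\alpha s)=(4\pi\alpha s)^{-1/2}e^{2\alpha s}(1+O(1/\alpha s))$ and $\D r=s\,\D s/4\pi$. The two exponents become $S-(s-\alpha)^2/2$ and $2S-(s-\alpha)^2$. Both claims follow from Laplace's method at $s=\alpha$, where $r=S/4\pi$.
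\end{proof}

\begin{thebibliography}{AMTV03}

\bibitem[Ag82]{Ag} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.

\bibitem[AB23]{AB} S.~Alexandrov and K.~Bendriss. Hypermultiplet metric and NS5-instantons. arXiv:2309.14440.

\bibitem[APP10]{APP} S.~Alexandrov, D.~Persson and B.~Pioline. Fivebrane instantons, topological wave functions and hypermultiplet moduli spaces. arXiv:1010.5792.

\bibitem[APSV09]{APSV} S.~Alexandrov, B.~Pioline, F.~Saueressig and S.~Vandoren. D-instantons and twistors. \emph{JHEP} 03 (2009) 044.

\bibitem[ASV06]{ASV} S.~Alexandrov, F.~Saueressig and S.~Vandoren. Membrane and fivebrane instantons from quaternionic geometry. \emph{JHEP} 09 (2006) 040.

\bibitem[AMTV03]{AMTV} I.~Antoniadis, R.~Minasian, S.~Theisen and P.~Vanhove. String loop corrections to the universal hypermultiplet. arXiv:hep-th/0307268.

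\bibitem[BBIM26]{BBIM} N.~Bobev, J.~Boruch, L.~V.~Iliesiu and D.~Maskalaniec. Proving the OSV conjecture with the gravitational path integral. arXiv:2610.12550.

\bibitem[Br19]{Br} T.~Bridgeland. Riemann-Hilbert problems from Donaldson-Thomas theory. \emph{Invent. Math.} 216 (2019).

\bibitem[CJD90]{CJD} R.~Capovilla, T.~Jacobson and J.~Dell. Gravitational instantons as $SU(2)$ gauge fields. \emph{Class. Quantum Grav.} 7 (1990) L1.

\bibitem[CT22]{CT1} V.~Cort\'es and I.~Tulli. Quaternionic K\"ahler metrics associated to special K\"ahler manifolds with mutually local variations of BPS structures. \emph{Ann. Henri Poincar\'e} 23 (2022).

\bibitem[CT23]{CT2} V.~Cort\'es and I.~Tulli. S-duality and the universal isometries of instanton corrected q-map spaces. arXiv:2306.01463.

\bibitem[Fi11]{Fi} J.~Fine. A gauge theoretic approach to the anti-self-dual Einstein equations. arXiv:1111.5005.

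\bibitem[Fo89]{Fo} G.~B.~Folland. \emph{Harmonic analysis in phase space}. Princeton University Press, 1989.

\bibitem[FHJ21]{FHJ} X.~Fu, H.-J.~Hein and X.~Jiang. Asymptotics of K\"ahler-Einstein metrics on complex hyperbolic cusps. arXiv:2108.13390.

\bibitem[NPV07]{NPV} A.~Neitzke, B.~Pioline and S.~Vandoren. Twistors and black holes. \emph{JHEP} 04 (2007) 038.

\bibitem[Ol74]{Ol} F.~W.~J.~Olver. \emph{Asymptotics and special functions}. Academic Press, 1974.

\bibitem[OSV04]{OSV} H.~Ooguri, A.~Strominger and C.~Vafa. Black hole attractors and the topological string. \emph{Phys. Rev. D} 70 (2004) 106007.

\bibitem[PV09]{PV} B.~Pioline and S.~Vandoren. Large D-instanton effects in string theory. arXiv:0904.2303.

\bibitem[Se11]{Sen} A.~Sen. Logarithmic corrections to $\mathcal N=2$ black hole entropy: an infrared window into the microstates. arXiv:1108.3842.

\bibitem[Th07]{Th} S.~Thangavelu. Gutzmer's formula and Poisson integrals on the Heisenberg group. \emph{Pacific J. Math.} 231 (2007).

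\end{thebibliography}
\end{document}
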